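\documentclass[a4paper,abstract=true,toc=bibliography]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Mk}{\mathbb M^{(k)}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\mass}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
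\newcommand{\dGP}{d_{k\mathrm{GP}}}
\newcommand{\dif}{\,\mathrm d}

\title{Optimal sampling inequalities for metric multi-level measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric $k$-level measure space is a Polish metric space $X$ together with an element of the $k$-fold iterated space of finite measures $\cM_f(\cdots\cM_f(X)\cdots)$. For $k=2$, Meizis showed that convergence of sampled distances is equivalent to convergence in a complete metric of Gromov-Prokhorov type. We prove this for every $k$. It follows from inequalities that bound the transport distance between two spaces by the distance between the laws of finite samples, with error terms of optimal order at every level. For two-level spaces with $N$ points and samples of $m$ groups of $n$ individuals, the error is $\sqrt{N/n}+N/\sqrt m$. The second term improves to $\sqrt{N\log N/m}$ if a factor $2$ may be lost, and no smaller factor allows this.

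As an example we show that a nested $\Lambda$-coalescent has a measure tree if and only if each of its levels is dust-free. This answers a question of Meizis.
\end{abstract}

\paragraph{Keywords:} metric measure spaces, multi-level measures, Gromov-weak topology, iterated Kantorovich metric, nested $\Lambda$-coalescent

\paragraph{AMS MSC 2020:} Primary 60B10; Secondary 60B05, 60G09, 60J90

\tableofcontents

\section{Introduction}

A Polish metric space with a probability measure is determined by the law of the distances between independently sampled points (\cite{Gro99,Ver98}). Greven, Pfaffelhuber and Winter \cite{GPW09} proved that this reconstruction is continuous: the Gromov-weak topology, which is defined by sampling, is induced by the complete Gromov-Prokhorov metric. Their theorem underlies much of the work on random genealogies.

A population of parasites inside hosts is sampled in two stages. To describe it, Meizis \cite{Mei19} introduced metric two-level measure spaces $(X,r,\nu)$ with $\nu\in\cM_f(\cM_f(X))$. The main result of that article is that the two-level Gromov-weak topology is induced by a complete and separable Gromov-Prokhorov metric (\cite[Proposition 4.6 and Theorem 8.1]{Mei19}). The proof is a compactness argument, so it does not say how many hosts and parasites have to be sampled. An analog for algebraic trees, again with two levels, is given in \cite{NTW22}.

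In this article we allow any number $k\ge2$ of levels, and we replace the equality of topologies by inequalities of optimal order. Let us describe them for probability measures. We write $D(\cX,\cY)$ for the infimum, over embeddings into a common space, of the $k$-fold iterated Kantorovich distance. It is uniformly equivalent to the Gromov-Prokhorov metric. A sample of size $\bn=(n_1,\dots,n_k)$ draws $n_j$ times from each measure of level $j$ that it meets. We write $\Delta_\bn(\cX,\cY)$ for a Kantorovich distance between the laws of the sampled distance matrices (Definition~\ref{def:dist}). Finally, $q_N(\cX)$ is the mean truncated distance from a sampled point to the best set of $N$ points. It tends to zero for every space. With $q=q_N(\cX)+q_N(\cY)$ and $N\ge5$, Theorem~\ref{th:main} gives
\begin{align}
\Delta_\bn\le D&\le \Delta_\bn+2q+C\omega+2N/\sqrt{n_k},\label{eq:i1}\\
D&\le 2\Delta_\bn+3q+C\omega+4\sqrt{N\log N/n_k}.\label{eq:i2}
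\end{align}
Here $C$ depends only on $k$, and
\[
\omega=\sqrt{N/n_1}+\sum_{j=2}^{k-1}\big(\log^{[j-2]}n_j\big)^{-1/(N-1)},
\]
where $\log^{[i]}$ is the $i$-fold logarithm. Theorem~\ref{th:opt} shows that on spaces with $N$ points all these error terms are optimal up to constant factors, simultaneously in $N$ and $\bn$. It also shows that \eqref{eq:i2} fails for every factor less than $2$ in front of $\Delta_\bn$. For fixed small accuracy, the lowest level thus needs order $N$ draws, and an intermediate level $j$ needs a tower of $j-1$ exponentials. The top level needs only order $N^2$ draws in \eqref{eq:i1} and $N\log N$ in \eqref{eq:i2}. From these inequalities we deduce the theorem of Meizis for all $k$ and arbitrary finite measures (Theorem~\ref{th:top}).

The closest quantitative results concern one level. Gadgil and Krishnapur \cite{GK11} proved that the passage from a compact metric measure space to its distance matrix laws is asymptotically bi-Lipschitz. Xu and Wu \cite{XW26} bounded the gap between the Gromov-Wasserstein distance and a Wasserstein distance of matrix laws. Both articles approximate the measures by empirical measures. For measures on measures this approximation is slow (cf.\ \cite{CL24}). With two levels it gives the error $n_2^{-1/(N-1)}$, which calls for exponentially many hosts.

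We apply the theory to nested coalescents (\cite{BDLS18}). In \cite{Mei19} their measure tree is constructed under the assumption that they come down from infinity, and \cite[Remark 10.6]{Mei19} asks whether absence of dust is enough. Theorem~\ref{th:coal} shows that it is both sufficient and necessary, for any number of levels.

The proofs have to deal with three difficulties.
\begin{enumerate}
\item Null measures cannot be sampled, and moment measures may be infinite. For these reasons \cite{Mei19} works with nets and cut-offs. We instead let a draw from $\mu$ fail with probability $1/(1+\mu(X))$, which reduces everything to probability measures.
\item At the sample sizes above, the empirical measure at the top level is far from the true one. We therefore test it against only one Lipschitz function per embedding. We show that $3^{N^2}$ embeddings contain an optimal one for every sample, and that $N^{6N}$ embeddings contain one that is optimal up to a factor $2$.
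\item For a convergent sequence, only the complexity of the limit is known in advance. We show that a bound on $q_N$ passes from one space to the other through the samples.
\end{enumerate}

\paragraph{Outline:}
\textit{Section~\ref{sec:pre} collects facts about multi-level measures, samples and gluings. Sections~\ref{sec:spaces} and~\ref{sec:dist} define the spaces, their topology and the distances. Section~\ref{sec:emp} estimates empirical approximations. The sampling inequalities are proved in Section~\ref{sec:main}, and Section~\ref{sec:top} derives the equality of the topologies. Section~\ref{sec:opt} contains the matching lower bounds. Nested coalescents are treated in Section~\ref{sec:coal}.}

\section{Preliminaries}\label{sec:pre}

We fix $k\ge2$ and write $[n]=\{1,\dots,n\}$. The spaces $(X,r)$ and $(Y,d)$ are non-empty Polish metric spaces, i.e.\ complete and separable. The theorems of Kantorovich-Rubinstein, Strassen, Skorokhod and Varadarajan used below can be found in \cite[Chapter 11]{Dud02}.

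\subsection{Multi-level measures and their metrics}

Let $\cM_f(X)$ and $\cM_1(X)$ denote the finite Borel measures and the Borel probability measures on $X$, with the weak topology. Let $\mass(\mu)$ be the total mass of $\mu$. We put $\cM^0(X)=\cP^0(X)=X$ and
\[
\cM^j(X)=\cM_f(\cM^{j-1}(X)),\qquad \cP^j(X)=\cM_1(\cP^{j-1}(X)).
\]
Elements of these spaces have \emph{level} $j$. Let $d_P^0=r$, and let $d_P^j$ be the Prokhorov metric built on $d_P^{j-1}$. Then $(\cM^j(X),d_P^j)$ is a Polish metric space. We write $f_*$ for the iterated push-forward under $f$ at any level. If $A\subset X$ is closed, we regard $\cM^j(A)$ as a closed subset of $\cM^j(X)$. To \emph{lift} a point or a measure to a higher level means to apply $\mu\mapsto\delta_\mu$ repeatedly.

Now let $(E,\rho)$ be a Polish metric space with $\rho\le1$. The iterated Kantorovich metrics (cf.\ \cite{Ver95}) on $\cP^j(E)$ are given by $W_0=\rho$ and
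\[
W_j(\nu,\lambda)=\min_\pi\int W_{j-1}\dif\pi=\max_\varphi\int\varphi\dif(\nu-\lambda).
\]
Here $\pi$ ranges over the couplings of $\nu$ and $\lambda$, and $\varphi$ over the $1$-Lipschitz functions from $\cP^{j-1}(E)$ to $[0,1]$. These metrics induce the weak topologies, and lifting is isometric.

The first moment measure is defined recursively by $M_x=\delta_x$ and $M_\nu=\int M_\mu\dif\nu(\mu)$. For measurable $f\colon E\to E$, induction on $j$ gives
\begin{equation}\label{eq:push}
W_j(\nu,f_*\nu)\le\int\rho(x,f(x))\dif M_\nu(x).
\end{equation}
If $\nu\in\cP^j(A)$ and $\lambda\in\cP^j(B)$, the recursion for $W_j(\nu,\lambda)$ uses only the values of $\rho$ on $A\times B$ and is monotone in them. In particular,
\begin{equation}\label{eq:low}
W_j(\nu,\lambda)\ge\int\rho(x,B)\dif M_\nu(x).
\end{equation}
The \emph{quantization error} of $\nu$ is
\[
q_N(\nu)=\inf\Big\{\int\rho(x,A)\dif M_\nu(x) : A\subset E,\ 1\le|A|\le N\Big\}.
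\]
It tends to zero as $N\to\infty$ because $E$ is separable.

\subsection{Hierarchical samples}

For $\bn=(n_1,\dots,n_j)\in\N^j$ let $I_\bn=[n_j]\times\dots\times[n_1]$, viewed as the set of leaves of a tree. To take an \emph{$\bn$-sample} from $\nu\in\cP^j(E)$, we draw $\mu_1,\dots,\mu_{n_j}$ independently from $\nu$. From each $\mu_i$ we independently draw $n_{j-1}$ times, and so on down to level $0$. The result is an array $\bx\in E^{I_\bn}$, and we write $\bx_i=(x_{iv})_v$ for the part that stems from $\mu_i$. Infinite samples, indexed by $\N^j$, are defined in the same way.

The empirical measure of an array and the mean distance of two arrays are
\[
\Xi(\bx)=\frac1{n_j}\sum_{i=1}^{n_j}\delta_{\Xi(\bx_i)}\in\cP^j(E),\qquad
\bar\rho(\bx,\by)=\frac1{|I_\bn|}\sum_{u\in I_\bn}\rho(x_u,y_u),
\]
where $\Xi(x)=x$ for a single point.

\begin{lemma}[Contraction properties]\label{lm:contr}
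We have $W_j(\Xi(\bx),\Xi(\by))\le\bar\rho(\bx,\by)$. Moreover, $\bn$-samples $\bx$ from $\nu$ and $\by$ from $\lambda$ can be coupled so that $\E\bar\rho(\bx,\by)\le W_j(\nu,\lambda)$.
\end{lemma}
\begin{proof}
We use induction, the case $j=0$ being trivial. For the first claim, match $\Xi(\bx_i)$ with $\Xi(\by_i)$. For the second, let $\varphi$ be $1$-Lipschitz for $\bar\rho$. By the induction hypothesis, the mean of $\varphi$ under an $(n_1,\dots,n_{j-1})$-sample from $\mu$ is $1$-Lipschitz in $\mu$. By duality, $\bx_1$ and $\by_1$ can thus be coupled with $\E\bar\rho(\bx_1,\by_1)\le W_j(\nu,\lambda)$. Take $n_j$ independent copies.
\end{proof}

\subsection{Gluings}

A \emph{gluing} of $X$ and $Y$ is a Polish metric space $(Z,r_Z)$ together with isometric embeddings of $X$ and $Y$, which we treat as inclusions.

Two metric spaces with a common non-empty closed subspace $S$ can be \emph{amalgamated}: the distance from a point of one to a point of the other is the infimum of the lengths of the routes through a point of $S$. Suppose that for each $i$ we have a gluing of $X_i$ with $X$, or for each $i$ a gluing of $X_i$ with $X_{i+1}$. Repeated amalgamation followed by completion realizes all these gluings in one Polish metric space (cf.\ \cite[Lemmas 4.3 and 4.4]{Mei19}). We also need the following standard construction.

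\begin{lemma}[Prescribing distances]\label{lm:glue}
Let $(x_g,y_g)_{g\in H}$ be a finite family in $X\times Y$, let $c\in\R^H$, and put $\Gamma(g,g')=|r(x_g,x_{g'})-d(y_g,y_{g'})|$. There is a gluing with $r_Z(x_g,y_g)\le c_g$ for all $g\in H$ if and only if
\begin{equation}\label{eq:adm}
\Gamma(g,g')\le c_g+c_{g'}\quad\text{for all }g,g'\in H.
\end{equation}
\end{lemma}
\begin{proof}
Necessity is the triangle inequality. For sufficiency we may assume $H\ne\emptyset$. The case $g=g'$ gives $c\ge0$. Extend $r$ and $d$ to $X\sqcup Y$ by
\[
r_Z(x,y)=\min_g\big(r(x,x_g)+c_g+d(y_g,y)\big).
\]
This is $1$-Lipschitz in each variable. Since $r(x_g,x_{g'})\le c_g+d(y_g,y)+d(y,y_{g'})+c_{g'}$, we have $r(x,x')\le r_Z(x,y)+r_Z(x',y)$. The same holds with $X$ and $Y$ interchanged. Hence $r_Z$ is a pseudo-metric, and we identify points at distance zero.
\end{proof}

\section{M$k$m spaces and the $k$-level Gromov-weak topology}\label{sec:spaces}

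In this section we define the spaces and explain how to sample from them when the masses are arbitrary.

\begin{definition}[Metric $k$-level measure spaces]
A \emph{metric $k$-level measure space (m$k$m space)} is a triple $\cX=(X,r,\nu)$ with $\nu\in\cM^k(X)$. It is \emph{equivalent} to $\cY=(Y,d,\lambda)$ if there are a closed, possibly empty set $A\subset X$ with $\nu\in\cM^k(A)$ and an isometric map $f\colon A\to Y$ with $f_*\nu=\lambda$. The set of equivalence classes is denoted by $\Mk$. The classes with $\nu\in\cP^k(X)$ form the subset $\Mk_1$.
\end{definition}

For $k=2$ one can take $A=\operatorname{supp}M_\nu$, so this is the equivalence of \cite{Mei19}.

We add one cemetery point per level and put $X^+=X\sqcup\{\dagger_1,\dots,\dagger_k\}$. The metric $\rho$ on $X^+$ equals $r\wedge1$ on $X$, and each cemetery point has distance $1$ from all other points. Define $T_j\colon\cM^j(X)\to\cP^j(X^+)$ by $T_0x=x$ and
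\[
T_j\mu=\frac{\mu\circ T_{j-1}^{-1}+\delta_{\dagger_j}}{1+\mass(\mu)},
\]
where $\dagger_j$ is lifted to level $j-1$. These maps commute with isometric embeddings.

\begin{lemma}\label{lm:T}
The map $T_j$ is a homeomorphism onto its image.
\end{lemma}
\begin{proof}
Assume this for $T_{j-1}$. Then $T_j$ is continuous. Suppose $T_j\mu_i\to T_j\mu$. By \eqref{eq:low}, the lift of $\dagger_j$ has distance $1$ from the image of $T_{j-1}$, so the masses of this atom converge. Hence $\mass(\mu_i)\to\mass(\mu)$ and $\mu_i\circ T_{j-1}^{-1}\to\mu\circ T_{j-1}^{-1}$. Every open subset of $\cM^{j-1}(X)$ is the preimage of an open set under $T_{j-1}$. The Portmanteau theorem therefore gives $\mu_i\to\mu$. Injectivity follows by taking a constant sequence.
\end{proof}

The \emph{pattern} $R(\bx)$ of an array $\bx\in(X^+)^{I_\bn}$ records which entries equal which cemetery point, and the distances $r(x_u,x_v)$ between the other entries. The patterns form a Polish space $\cR_\bn$, a finite disjoint union of closed cones of pseudo-metrics. The map $R$ is continuous.

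\begin{definition}[$k$-level Gromov-weak topology]
The \emph{$k$-level Gromov-weak topology} on $\Mk$ is generated by the test functions
\begin{equation}\label{eq:tf}
\Phi(\cX)=\E\varphi(R(\bx)),
\end{equation}
where $\bn\in\N^k$, $\varphi\in\mathcal C_b(\cR_\bn)$ and $\bx$ is an $\bn$-sample from $T_k\nu$.
\end{definition}

This topology is pulled back from the Polish space $\prod_\bn\cM_1(\cR_\bn)$. It is therefore second countable, and we can argue with sequences.

\begin{remark}[The case of two levels]\label{rm:two}
Let $k=2$ and $s(a)=a/(1+a)$. Split \eqref{eq:tf} according to which draws fail, write each failure probability as $1-s(\cdot)$, and expand. This expresses $\Phi$ as a linear combination of $1$, powers of $s(\mass(\nu))$ and functions
\[
s(\mass(\nu))^l\int\prod_{i=1}^m s(\mass(\mu_i))^{l_i}\int\varphi\circ R\ \mathrm d\bigotimes_{i=1}^m\bar\mu_i^{\otimes l_i}\dif\bar\nu^{\otimes m}(\mu_1,\dots,\mu_m)
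\]
with $l,l_i\ge1$, where bars denote normalization. Apart from the constant, these are test functions in the sense of \cite[Definition 3.3]{Mei19}. So our topology is contained in the two-level Gromov-weak topology defined there. That topology is contained in the Gromov-Prokhorov topology by the elementary \cite[Lemma 4.5]{Mei19}. Thus Theorem~\ref{th:top} below includes \cite[Theorem 8.1]{Mei19}.
\end{remark}

\section{Distances between spaces and between samples}\label{sec:dist}

A \emph{killed space} is a triple $\cX=(X,r,\nu)$ with $\nu\in\cP^k(X^+)$, and we put $q_N(\cX)=q_N(\nu)$. Every element of $\Mk_1$ is a killed space in which no draw fails. Every m$k$m space yields a killed space $T\cX=(X,r,T_k\nu)$. A gluing $Z$ embeds $X^+$ and $Y^+$ into $(Z^+,\rho_Z)$.

\begin{definition}[Distances]\label{def:dist}
The \emph{$k$-level Gromov-Prokhorov distance} of two m$k$m spaces is $\dGP(\cX,\cY)=\inf_Z d_P^k(\nu,\lambda)$. For killed spaces we define
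\[
D(\cX,\cY)=\inf_Z W_k(\nu,\lambda),\qquad
\partial(\bx,\by)=\inf_Z\bar\rho_Z(\bx,\by),\qquad
\Delta_\bn(\cX,\cY)=\inf\E\,\partial(\bx,\by).
\]
Here $Z$ ranges over the gluings of $X$ and $Y$. The last infimum ranges over the couplings of an $\bn$-sample $\bx$ from $\nu$ and an $\bn$-sample $\by$ from $\lambda$.
\end{definition}

The distance $D$ is a multi-level version of the transport distance of Sturm \cite{Stu06}. In $\Delta_\bn$ the gluing may depend on the samples.

Amalgamation shows that $\dGP$, $D$ and $\partial$ satisfy the triangle inequality, and that equivalent spaces have distance zero. Apply Lemma~\ref{lm:glue} to those pairs $(x_u,y_u)\in X\times Y$ that a gluing puts at distance less than $1$. This shows that $\partial(\bx,\by)$ depends only on $R(\bx)$ and $R(\by)$. If the cemetery entries agree, the lemma also gives
\[
\partial(\bx,\by)\le\tfrac12\max_{u,v}|r(x_u,x_v)-d(y_u,y_v)|.
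\]
So $\partial$ is a bounded continuous pseudo-metric on $\cR_\bn$. Any coupling of the patterns extends, by disintegration, to a coupling of the samples and of all measures drawn along the way. Hence $\Delta_\bn$ is the Kantorovich pseudo-metric between the laws of the patterns.

\begin{lemma}[Properties of the distances]\label{lm:dist}\leavevmode
\begin{enumerate}
\item $\Delta_\bn\le D$.
\item If $D(\cX_i,\cX)\to0$, then the patterns of $\bn$-samples converge in law. If they converge in law, then $\Delta_\bn(\cX_i,\cX)\to0$.
\item $\Mk$ and $\Mk_1$ are complete for $\dGP$.
\item On $\Mk_1$ we have $(\dGP)^{k+1}\le D\le(k+1)\dGP$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Lemma~\ref{lm:contr}.

(2) After amalgamation, $W_k(\nu_i,\nu)\to0$ over a single space $Z^+$. The samples converge in law by Lemma~\ref{lm:contr}, and $R$ is continuous. The second claim follows from Skorokhod's representation and bounded convergence.

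(3) From a Cauchy sequence choose a subsequence with summable consecutive distances, and amalgamate nearly optimal gluings. The measures then form a Cauchy sequence in a complete space $\cM^k(Z)$, in which $\cP^k(Z)$ is closed.

(4) We use induction on $j$ in a fixed gluing. If $d_P^j(\nu,\lambda)<\eps$, Strassen's theorem gives a coupling under which $d_P^{j-1}>\eps$ has probability at most $\eps$. Hence $W_j\le j\eps+\eps$. Conversely, let $W_j(\nu,\lambda)\le\eps^{j+1}$ with $0<\eps<1$. Under an optimal coupling, $W_{j-1}>\eps^j$ has probability at most $\eps$. Outside this event $d_P^{j-1}\le\eps$, so $d_P^j\le\eps$.
\end{proof}

\section{Approximation by empirical measures}\label{sec:emp}

This section provides the error terms for the levels below the top. From now on $N\ge5$ and $p=N-1$. We give $[N]$ the discrete metric, put $E_j=\cP^j([N])$, and denote the corresponding Kantorovich metrics by $W_j^\circ$. Let
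\[
e_j(N,n)=\sup_{\mu\in E_j}\E\,W_j^\circ\Big(\mu,\frac1n\sum_{i=1}^n\delta_{\xi_i}\Big),
\]
where $\xi_1,\dots,\xi_n$ are independent with law $\mu$. Let $\exp^{[i]}$ and $\log^{[i]}$ be the $i$-fold iterates of $\exp$ and of $x\mapsto\max(1,\log x)$. For $i=0$ both are the identity. We put
\[
\omega_1(N,n)=\sqrt{N/n},\qquad\omega_j(N,n)=(\log^{[j-2]}n)^{-1/p}\quad(j\ge2).
\]
The next lemma uses the chaining argument of Dudley \cite{Dud69}. What matters for us is that the constants do not depend on $N$.

\begin{lemma}[Empirical rates]\label{lm:emp}
We have $e_j(N,n)\le C_j\,\omega_j(N,n)$, where $C_j$ depends only on $j$.
\end{lemma}
\begin{proof}
On a set of $K$ points, the empirical measure has expected $\ell^1$-error at most $\sqrt{K/n}$, by the Cauchy-Schwarz inequality. This settles $j=1$. Let $K_j(\eps)$ be the least size of an $\eps$-net in $E_j$. Projecting onto a net gives
\begin{equation}\label{eq:single}
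e_{j+1}(N,n)\le2\eps+\sqrt{K_j(\eps)/n}.
\end{equation}

The simplex $E_1$ lies in a unit ball of a $p$-dimensional normed space, so $K_1(\eps)\le(3/\eps)^p$ for $\eps\le1$. Choose smallest $2^{-l}$-nets $S_l\subset E_1$ for $0\le l\le L$, and note that $|S_0|=1$. Let $\pi_L$ be a nearest-point map onto $S_L$. Let $\pi_{l-1}$ be $\pi_l$ followed by a nearest-point map onto $S_{l-1}$. If $\varphi$ is $1$-Lipschitz, then $|\varphi-\varphi\circ\pi_L|\le2^{-L}$, and $\varphi\circ\pi_l-\varphi\circ\pi_{l-1}$ is a function of $\pi_l$ bounded by $2^{1-l}$. Therefore
\[
e_2(N,n)\le2^{1-L}+\sum_{l=1}^L2^{1-l}\sqrt{(3\cdot2^l)^p/n}.
\]
Take the largest $L\ge0$ with $(3\cdot2^L)^p\le n$. Since $p\ge4$, we get $e_2(N,n)\le6\cdot2^{-L}\le36n^{-1/p}$. If there is no such $L$, the last bound is trivial.

For $j\ge2$ put $C_j=36\cdot20^{j-2}$ and $t_j(\eps)=\exp^{[j-2]}((C_j/\eps)^p)$. We claim that for $0<\eps\le1$,
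\[
K_{j-1}(\eps)\le t_j(\eps),\qquad e_j(N,n)\le\eps\quad\text{for all }n\ge t_j(\eps).
\]
This has been shown for $j=2$. Assume it for $j$ and let $t=t_j(\eps)$. Every element of $E_j$ is within $2\eps$ of an empirical measure of $\lceil t\rceil$ points from a fixed net of size at most $t$. Counting multisets gives $K_j(2\eps)\le2^{\lceil t\rceil+t}\le e^{3t}$. As $e^t\ge\eps^{-2}$, inequality \eqref{eq:single} gives $e_{j+1}(N,n)\le5\eps$ for $n\ge e^{4t}$. Moreover, $4\exp^{[i]}(a)\le\exp^{[i]}(4a)$ for $a\ge1$, so $e^{4t}\le t_{j+1}(5\eps)$. This proves the claim for $j+1$.

Finally, apply the claim with $\eps=C_j\omega_j(N,n)$ if this number is less than $1$. In that case $t_j(\eps)=n$. Otherwise there is nothing to prove.
\end{proof}

\begin{corollary}\label{cor:emp}
If $\bx$ is an $(n_1,\dots,n_j)$-sample from $\nu\in\cP^j(E)$, then
\[
\E\,W_j(\nu,\Xi(\bx))\le2q_N(\nu)+\sum_{i=1}^jC_i\,\omega_i(N,n_i).
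\]
\end{corollary}
\begin{proof}
First let $\nu\in\cP^j(A)$ with $|A|\le N$. The discrete metric dominates $\rho$, and
\[
W_j(\nu,\Xi(\bx))\le W_j\Big(\nu,\frac1{n_j}\sum_i\delta_{\mu_i}\Big)+\frac1{n_j}\sum_iW_{j-1}(\mu_i,\Xi(\bx_i)).
\]
The claim follows by induction. In general, push $\nu$ and $\bx$ forward under a nearest-point map onto a set $A$ of at most $N$ points. By \eqref{eq:push} and Lemma~\ref{lm:contr}, this changes the expectation by at most $2\int\rho(x,A)\dif M_\nu$.
\end{proof}

\section{The sampling inequalities}\label{sec:main}

We can now state the main result. Put $\omega(N,\bn)=\sum_{j=1}^{k-1}\omega_j(N,n_j)$. The top level does not occur in this sum.

\begin{theorem}[Sampling inequalities]\label{th:main}
There is a constant $C$, depending only on $k$, with the following property. Let $\cX$ and $\cY$ be killed spaces, $N\ge5$ and $\bn\in\N^k$, and put $q=q_N(\cX)+q_N(\cY)$. Then $D=D(\cX,\cY)$ and $\Delta_\bn=\Delta_\bn(\cX,\cY)$ satisfy
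\begin{align}
D&\le\Delta_\bn+2q+C\omega(N,\bn)+2N/\sqrt{n_k},\label{eq:m1}\\
D&\le2\Delta_\bn+3q+C\omega(N,\bn)+4\sqrt{N\log N/n_k},\label{eq:m2}\\
D&\le14\Delta_\bn+15q_N(\cX)+C\omega(N,\bn)+16\sqrt{N\log N/n_k}.\label{eq:m3}
\end{align}
In particular, $\Delta_\bn\to D$ as $\min_jn_j\to\infty$.
\end{theorem}

The proof needs two lemmas. Let $A\subset X$ and $B\subset Y$ be finite. We call a family $\cF$ of gluings \emph{$\kappa$-sufficient} if for every gluing $Z$ and all weights $w\in\R_+^{A\times B}$ there is $Z'\in\cF$ with
\[
\sum_{g\in A\times B}w_g\,\rho_{Z'}(g)\le\kappa\sum_{g\in A\times B}w_g\,\rho_Z(g).
\]

\begin{lemma}[Small families of gluings]\label{lm:few}
If $|A|,|B|\le N$, there are a $1$-sufficient family of size at most $3^{N^2}$ and a $2$-sufficient family of size at most $N^{6N}$.
\end{lemma}
\begin{proof}
\emph{The first family.} For $H\subset A\times B$ let $P_H\subset\R_+^H$ be the polyhedron defined by \eqref{eq:adm}, and let $h=|H|$. It has at most $2^h$ vertices. This follows from the volume argument known for tight spans (cf.\ \cite{HJ06}), which we recall. At a vertex $v$, choose $h$ tight constraints with linearly independent normals. Each normal is a sum of two standard basis vectors. Together with $0$, the normals span a lattice simplex of volume at least $1/h!$. For every $w$ in this simplex, $v$ minimizes $\langle w,\cdot\rangle$ on $P_H$. So the simplices of distinct vertices $v,v'$ meet only in the hyperplane $\langle w,v-v'\rangle=0$. All of them lie in $\{w\ge0:\sum w_g\le2\}$, which has volume $2^h/h!$.

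For each $H$ and each vertex $v$ of $P_H$, Lemma~\ref{lm:glue} provides a gluing whose distances on $H$ are at most $v$. These are at most $\sum_H2^{|H|}\le3^{N^2}$ gluings. Given $Z$ and $w$, let $H=\{g:\rho_Z(g)<1\}$. Then $\rho_Z|_H\in P_H$. The function $\sum_{g\in H}w_gc_g$ attains its minimum on $P_H$ at a vertex. The gluing of this vertex is as required, because $\rho_Z=1$ outside $H$.

\emph{The second family.} Let $A_1\subset A$, $f\colon A_1\to B$ and $\gamma\in[0,1]^{A_1}$. Write $\hat a=(a,f(a))$. For $g=(a,b)\in A_1\times B$ put
\[
t_g=0\vee\max_{a'\in A_1}\big(\Gamma(g,\hat a')-\gamma_{a'}\big),\qquad c_g^\gamma=t_g+\gamma_a.
\]
For $g'=(a',b')$ we have $d(b,f(a))=\Gamma(g,\hat a)$ and hence
\[
\Gamma(g,g')\le\Gamma(g,\hat a)+\Gamma(\hat a,g')\le t_g+t_{g'}+2\gamma_a.
\]
By symmetry the same bound holds with $\gamma_{a'}$. Averaging the two shows that $c^\gamma$ satisfies \eqref{eq:adm}. So there is a gluing $Z(A_1,f,\gamma)$ whose truncated distances on $A_1\times B$ are at most $c^\gamma\wedge1$.

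Given $Z$, let $A_1$ consist of those $a$ for which $\rho_Z(a,b)<1$ for some $b\in B$. Let $f(a)$ be a nearest point of $B$, and let $\gamma_a=\rho_Z(\hat a)$. If $g=(a,b)$ has $\rho_Z(g)<1$, then $t_g\le\rho_Z(g)$ by the triangle inequality, and $\gamma_a\le\rho_Z(g)$. Thus $c^\gamma\wedge1\le2\rho_Z$ on $A_1\times B$, while $\rho_Z=1$ on the rest of $A\times B$.

It remains to restrict $\gamma$ to a finite set. Fix $A_1$ and $f$. Each $t_g$ is a maximum of at most $N+1$ affine functions of $\gamma$. Consider the hyperplanes on which two of these functions agree, together with the facets of the cube. There are at most $N^2\binom{N+1}2+2N\le N^4$ of them. On each cell of this arrangement $c^\gamma$ is affine, so $\sum_gw_g(c_g^\gamma\wedge1)$ is concave. Its minimum over the cube is therefore attained at a vertex of the arrangement. There are at most $N^{4N}$ vertices, and at most $(N+1)^N\le N^{2N}$ pairs $(A_1,f)$.
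\end{proof}

The second lemma is a sample compression argument in the spirit of \cite{LW86}.

\begin{lemma}[Transfer of the quantization error]\label{lm:transfer}
For killed spaces,
\[
q_N(\cY)\le4\Delta_\bn(\cX,\cY)+4q_N(\cX)+4\sqrt{N/n_k}.
\]
\end{lemma}
\begin{proof}
Let $m=n_k$. We may assume $m\ge N$. Couple two samples $\bx$ and $\by$. For $v\in[n_{k-1}]\times\dots\times[n_1]$ put
\[
Q_v=\min_{J\subset[m],\,|J|=N}\ \frac1m\sum_{i=1}^m\min_{l\in J}\rho(y_{iv},y_{lv}).
\]
The points $y_{1v},\dots,y_{mv}$ are independent with law $M_\lambda$, so $Q=\E Q_v$ does not depend on $v$.

Let $A\subset X^+$ have at most $N$ points, and let $Z$ be a gluing. Choose $J$ so that $(y_{lv})_{l\in J}$ contains a nearest one of these $m$ points for each $a\in A$. Then
\[
\min_{l\in J}\rho(y_{iv},y_{lv})\le2\rho_Z(y_{iv},A)\le2\rho_Z(x_{iv},y_{iv})+2\rho(x_{iv},A).
\]
Average over $i$ and $v$, take the infimum over $Z$, and take expectations. Optimizing the coupling and $A$ gives $Q\le2\Delta_\bn+2q_N(\cX)$.

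Now fix $J$ and condition on $(y_{lv})_{l\in J}$. The summands with $i\notin J$ are independent, lie in $[0,1]$ and have mean at least $q_N(\cY)$. Since $e^{-t}\le1-t/2$ on $[0,1]$, Jensen's inequality and a sum over $J$ give
\[
e^{-mQ}\le\E e^{-mQ_v}\le\binom mN e^{-(m-N)q_N(\cY)/2}.
\]
Hence $q_N(\cY)\le2Q+\frac Nm\big(3+2\log\frac mN\big)\le2Q+4\sqrt{N/m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m=n_k$. First assume that $\nu\in\cP^k(A)$ and $\lambda\in\cP^k(B)$, where $A\subset X^+$ and $B\subset Y^+$ have at most $N$ points. Let $\kappa\in\{1,2\}$, and let $\cF$ be the $\kappa$-sufficient family of Lemma~\ref{lm:few} for $A\cap X$ and $B\cap Y$. Distances to cemetery points do not depend on the gluing. So all arrays $\bx$ in $A$ and $\by$ in $B$ satisfy
\begin{equation}\label{eq:suff}
\min_{Z\in\cF}\bar\rho_Z(\bx,\by)\le\kappa\,\partial(\bx,\by).
\end{equation}

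As in minimum distance estimation (\cite{Yat85}), we need only one test function per candidate. For $Z\in\cF$, duality gives a $1$-Lipschitz function $\varphi_Z\colon\cP^{k-1}(Z^+)\to[0,1]$ with $\int\varphi_Z\dif(\nu-\lambda)\ge D$. Take any coupling of the samples. Let $\mu_1,\dots,\mu_m$ and $\eta_1,\dots,\eta_m$ be the measures drawn from $\nu$ and $\lambda$, and put
\[
U=\max_{Z\in\cF}\Big(\int\varphi_Z\dif\nu-\frac1m\sum_i\varphi_Z(\mu_i)\Big),\qquad
V=\max_{Z\in\cF}\Big(\frac1m\sum_i\varphi_Z(\eta_i)-\int\varphi_Z\dif\lambda\Big).
\]
Each of $U$ and $V$ involves only one sample, so its law does not depend on the coupling. Hoeffding's lemma gives $\E e^{tU}\le|\cF|e^{t^2/(8m)}$ for $t>0$. Therefore $\E U\le\sqrt{\log|\cF|/(2m)}$, and the same holds for $V$.

For every $Z\in\cF$, the Lipschitz property and Lemma~\ref{lm:contr} yield
\begin{align*}
D&\le U+V+\frac1m\sum_i\big(\varphi_Z(\mu_i)-\varphi_Z(\eta_i)\big)\\
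&\le U+V+\frac1m\sum_i\Big(W_{k-1}(\mu_i,\Xi(\bx_i))+W_{k-1}(\eta_i,\Xi(\by_i))\Big)+\bar\rho_Z(\bx,\by).
\end{align*}
In the second line only the last term depends on $Z$. We minimize it using \eqref{eq:suff}, take expectations, and apply Corollary~\ref{cor:emp} at level $k-1$. With $C=2\max_{j<k}C_j$ we get
\begin{equation}\label{eq:finite}
D\le\kappa\Delta_\bn+C\omega(N,\bn)+\sqrt{2\log|\cF|/m}.
\end{equation}

For general spaces, push $\nu$ and $\lambda$ forward onto nearly optimal sets of at most $N$ points. By \eqref{eq:push} and Lemma~\ref{lm:dist}(1), this changes each of $D$ and $\Delta_\bn$ by at most $q+\eps$, where $\eps>0$ is arbitrary. So \eqref{eq:finite} holds with the additional term $(\kappa+1)q$. The bounds on $|\cF|$ now give \eqref{eq:m1} and \eqref{eq:m2}. Inserting Lemma~\ref{lm:transfer} into \eqref{eq:m2} gives \eqref{eq:m3}. For the last claim, let $\min_j n_j\to\infty$ and then $N\to\infty$ in \eqref{eq:m1}.
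\end{proof}

\section{Equivalence of the topologies}\label{sec:top}

The error in \eqref{eq:m3} depends on only one of the two spaces. This takes the place of a compactness criterion.

\begin{theorem}[$\Mk$ is Polish]\label{th:top}
For every $k\ge2$, the distance $\dGP$ is a complete and separable metric on $\Mk$, and it induces the $k$-level Gromov-weak topology. In particular, the laws of the patterns embed $\Mk$ homeomorphically into $\prod_\bn\cM_1(\cR_\bn)$.
\end{theorem}
\begin{proof}
By amalgamation, $\dGP(\cX_i,\cX)\to0$ holds if and only if the spaces can be embedded into one space $Z$ so that $\nu_i\to\nu$ in $\cM^k(Z)$. Likewise, $D(T\cX_i,T\cX)\to0$ holds if and only if they can be embedded so that $T_k\nu_i\to T_k\nu$ in $\cP^k(Z^+)$. By Lemma~\ref{lm:T} the two conditions are equivalent.

They imply Gromov-weak convergence by Lemma~\ref{lm:dist}(2). Conversely, Gromov-weak convergence gives $\Delta_\bn(T\cX_i,T\cX)\to0$ for every $\bn$. By \eqref{eq:m3},
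\[
\limsup_iD(T\cX_i,T\cX)\le15q_N(T\cX)+C\omega(N,\bn)+16\sqrt{N\log N/n_k}.
\]
Let $\min_jn_j\to\infty$ and then $N\to\infty$. Both topologies are first countable, so they coincide. Separability follows from second countability, and completeness is Lemma~\ref{lm:dist}(3).

Finally, suppose $\dGP(\cX,\cY)=0$. Then all pattern laws agree. Hence infinite samples $\bx$ from $T_k\nu$ and $\by$ from $T_k\lambda$ can be coupled so that their patterns are equal. By Corollary~\ref{cor:emp} and the Borel-Cantelli lemma, almost surely $\Xi(\bx|_{I_\bn})\to T_k\nu$ and $\Xi(\by|_{I_\bn})\to T_k\lambda$ along a deterministic sequence of sizes $\bn$. Fix such a realization, and let $A$ be the closure of the set of entries of $\bx$ that lie in $X$. Then $T_k\nu\in\cP^k(A^+)$, and so $\nu\in\cM^k(A)$. The assignment $x_u\mapsto y_u$ extends to an isometric map $f\colon A\to Y$, and we let $f$ fix the cemetery points. Passing to the limit gives $T_kf_*\nu=f_*T_k\nu=T_k\lambda$. Hence $f_*\nu=\lambda$.
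\end{proof}

\section{Optimality}\label{sec:opt}

For $\kappa\ge1$ let
\[
G_\kappa(N,\bn)=\sup\big(D(\cX,\cY)-\kappa\Delta_\bn(\cX,\cY)\big),
\]
where the supremum ranges over all $\cX,\cY\in\Mk_1$ with at most $N$ points each. We write $\asymp$ for equality up to positive factors that depend only on $k$ and $\kappa$.

\begin{theorem}[Optimal error terms]\label{th:opt}
For all $N\ge5$ and $\bn\in\N^k$ the following hold.
\begin{enumerate}
\item $G_1(N,\bn)\asymp1\wedge\big(\omega(N,\bn)+N/\sqrt{n_k}\big)$.
\item If $\kappa\ge2$, then $G_\kappa(N,\bn)\asymp1\wedge\big(\omega(N,\bn)+\sqrt{N\log N/n_k}\big)$.
\item If $1\le\kappa<2$, then $G_\kappa(N,\bn)\ge c$ whenever $n_k\le cN^2$, where $c>0$ depends only on $\kappa$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $1<\kappa<2$, parts (1) and (3) show that order $N^2$ draws at the top level are necessary and sufficient for a fixed small error. We do not determine the exact decay of $G_\kappa$ for these $\kappa$ when $n_k\gg N^2$. Lemma~\ref{lm:dist}(4) turns Theorem~\ref{th:main} into bounds for $\dGP$ on $\Mk_1$, but we claim optimality only for $D$.
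\end{remark}

The upper bounds follow from Theorem~\ref{th:main} and $D\le1$. For the lower bounds it is enough to give one example for each error term. We fix $\theta=1/(8\kappa)$ and write $m=n_k$.

\subsection{Two tools}

We use Marton's inequality \cite{Mar96}. Let $P$ be a product probability measure on $S^n$, with $S$ finite, and let $Q\ll P$ be a probability measure. Then $P$ and $Q$ have a coupling for which the expected fraction of differing coordinates is at most $\sqrt{H(Q\,|\,P)/(2n)}$, where $H$ is the relative entropy. By Jensen's inequality, this is at most
\begin{equation}\label{eq:marton}
\Big(\frac1{2n}\log\int\Big(\frac{\mathrm dQ}{\mathrm dP}\Big)^2\dif P\Big)^{1/2}.
\end{equation}

\begin{lemma}[Rigidity]\label{lm:rigid}\leavevmode
\begin{enumerate}
\item Let $X=Y$ be finite with all non-zero distances equal to $2$. Then $D(\cX,\cY)\ge\min_\sigma W_k^\circ(\sigma_*\nu,\lambda)$, where $\sigma$ ranges over the permutations of $X$.
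\item Let each point $x$ of $X$ and of $Y$ have a label $\ell(x)\in\{4,4^2,\dots\}$. Suppose that, within each space, the distance of $x$ and $x'$ differs from $|\ell(x)-\ell(x')|$ by at most $1$. Then for every gluing $Z$ the set
\[
J_Z=\{(\ell(x),\ell(y)):x\in X,\ y\in Y,\ \rho_Z(x,y)<1\}
\]
has at most two elements or lies in the diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In any gluing, the pairs at distance less than $1$ form a partial matching. Extend it to a permutation $\sigma$. Then $\rho_Z(x,y)=1$ for $y\ne\sigma(x)$, and monotonicity gives the claim.

(2) Let $(s,t)$ and $(s',t')$ be distinct elements of $J_Z$. The numbers $|s-s'|$ and $|t-t'|$ are multiples of $4$ that differ by less than $4$, so they are equal. In particular $s\ne s'$. Two distinct powers of $4$ are determined by their difference, so $\{s,s'\}=\{t,t'\}$. If there is a third element $(s'',t'')$, then $t\in\{s,s'\}\cap\{s,s''\}=\{s\}$.
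\end{proof}

\subsection{The lowest level}

We use Paninski's example from uniformity testing \cite{Pan08}. Let $n=n_1$, $L=\lfloor N/2\rfloor$ and $h=\theta(1\wedge\sqrt{L/n})$. Let $X=Y=[L]\times\{\pm1\}$, with all non-zero distances equal to $2$, and let $u$ be the uniform distribution on $X$. For $z\in\{\pm1\}^L$ let $\mu_z$ have density $(l,s)\mapsto1+hsz_l$ with respect to $u$. Let $\nu$ be $\delta_u$, and let $\lambda$ be the law of $\mu_z$ for uniform $z$, both lifted to level $k$. Since $W_1^\circ(u,\mu_z)=h/2$, Lemma~\ref{lm:rigid}(1) gives $D\ge h/2$.

The two samples consist of independent blocks of length $n$, with laws $P=u^{\otimes n}$ and $Q=\E\mu_z^{\otimes n}$. For independent uniform $z$ and $z'$,
\[
\int\Big(\frac{\mathrm dQ}{\mathrm dP}\Big)^2\dif P=\E\Big(1+\frac{h^2}L\sum_lz_lz_l'\Big)^n\le\cosh(nh^2/L)^L\le e^{n^2h^4/(2L)}.
\]
By \eqref{eq:marton} we have $\Delta_\bn\le\frac12h^2\sqrt{n/L}\le\theta h/2$. Hence $G_\kappa\ge h/4$, which is of order $1\wedge\omega_1(N,n_1)$.

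\subsection{The intermediate levels}

Let $u$ be uniform on $[N]$. Put $F_1=\{\frac14\mu+\frac34u:\mu\in E_1\}$ and $F_{i+1}=\cM_1(F_i)\subset E_{i+1}$. We find large separated sets by the usual embedding of Hamming cubes into spaces of measures (cf.\ \cite{BB19}). Given $2L$ points $s_{l,\pm1}\in F_i$ with mutual distances at least $\eps$, put
\begin{equation}\label{eq:cube}
\mu_z=\frac1L\sum_{l=1}^L\delta_{s_{l,z_l}}\quad(z\in\{\pm1\}^L),\qquad\text{so that}\quad
W^\circ_{i+1}(\mu_z,\mu_{z'})\ge\frac\eps L\,|\{l:z_l\ne z_l'\}|.
\end{equation}
By the entropy bound for binomial sums, Hamming balls of radii $L/10$ and $L/20$ have at most $2^{0.47L}$ and $2^{0.29L}$ elements, respectively.

\emph{Claim.} For all $i\ge1$ and $B\ge1$ there is $c=c(i,B)>0$ such that, for every $a\ge1$, the set $F_i$ contains at least $B\exp^{[i-1]}(a)$ points with mutual distances at least $ca^{-1/p}$.

In its first $p$ coordinates, $E_1$ has volume $1/p!$. A ball of radius $\eps$ lies in an $\ell^1$-ball of radius $2\eps$, whose volume is $(4\eps)^p/p!$. So a maximal $\eps$-separated subset of $E_1$ has at least $(4\eps)^{-p}$ points. As $F_1$ is $E_1$ scaled by $1/4$, we can take $c(1,B)=1/(16B)$. For the induction step, a greedy choice in \eqref{eq:cube} gives at least $2^{L/2}$ points of $F_{i+1}$ with mutual distances at least $\eps/10$. Let $t=\exp^{[i-1]}(a)$. The claim for $(i,B')$ allows $2L\ge B't-1$. If $B'$ is large enough in terms of $B$, then $2^{L/2}\ge Be^t$. This proves the claim.

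Now let $2\le j\le k-1$, $n=n_j$ and $L=20n$. Apply the claim with $i=j-1$, $B=40$ and $a=\log^{[j-2]}n$. It yields measures $\mu_z\in F_j$ as in \eqref{eq:cube}, with $\eps=c\,\omega_j(N,n)$. Let $\alpha$ be uniform on $\{\pm1\}^L$. Apply Carath\'eodory's theorem to the vector of all products of between $1$ and $n$ distinct coordinates. This gives a probability measure $\beta$ that has the same $n$-dimensional marginals as $\alpha$ and at most $\sum_{l\le n}\binom Ll\le2^{0.29L}$ atoms. Let $\nu$ and $\lambda$ be the laws of $\mu_z$ under $\alpha$ and $\beta$, lifted to level $k$.

Drawing $n$ times from $\mu_z$ reads at most $n$ coordinates of $z$, chosen independently of $z$. So the two samples have the same law, and $\Delta_\bn=0$. On the other hand, at most $2^{0.76L}\le2^{L-1}$ points of the cube lie within $L/10$ of the support of $\beta$. Hence $W_k^\circ(\nu,\lambda)\ge\eps/20$.

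We give $X=Y=[N]$ the metric $|4^x-4^{x'}|$ and the labels $4^x$, and apply Lemma~\ref{lm:rigid}(2). If $J_Z$ lies in the diagonal, then $W_k\ge W_k^\circ$. Otherwise at most two points of $X$ have distance less than $1$ from $Y$. Their $M_\nu$-mass is at most $\frac14+\frac3{2N}\le\frac23$, so $W_k\ge\frac13$ by \eqref{eq:low}. Thus $G_\kappa\ge\frac13\wedge\frac\eps{20}$, which is of order $\omega_j(N,n_j)$.

\subsection{The top level: arbitrary factors}

In this example a draw at the top level is an edge of a weighted graph. The scale $N\log N$ is familiar from the testing of unlabeled graphs, where a second moment over permutations is also used (\cite{WXY23}).

Let $L\ge1$ be the largest power of $2$ with $3L\le N$. Let $(H_{ba})$ be an $L\times L$ Hadamard matrix, so its entries are $\pm1$ and its rows are orthogonal. Put $U=[L]$ and $V=[L]\times\{\pm1\}$. Let $X=Y=U\sqcup V$, with all non-zero distances equal to $2$. We identify $(a,v)\in U\times V$ with the lift of $\frac12(\delta_a+\delta_v)$ to level $k-1$. Let $\nu$ be uniform on $U\times V$. With
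\[
h=\theta\big(1\wedge\sqrt{L\log(eL)/m}\big),
\]
let $\lambda$ have density $(a,(b,s))\mapsto1+hsH_{ba}$ with respect to $\nu$.

For any permutation $\sigma$, all atoms of $\sigma_*\nu$ have mass $1/(2L^2)$, whereas $\lambda$ has $L^2$ atoms of mass $(1+h)/(2L^2)$. So their total variation distance is at least $h/2$. Uniform distributions on distinct pairs have $W_1^\circ$-distance at least $1/2$. Lemma~\ref{lm:rigid}(1) therefore gives $D\ge h/4$.

For a permutation $\pi$ of $[L]$ and $z\in\{\pm1\}^L$, let $\lambda_{\pi,z}$ have density $1+hsz_bH_{\pi(b)a}$. It is the image of $\lambda$ under an isometry, so it has the same pattern laws. Let $P=\nu^{\otimes m}$ and $Q=\E\lambda_{\pi,z}^{\otimes m}$, with $(\pi,z)$ uniform. Take an independent copy $(\pi',z')$, let $F=|\{b:\pi(b)=\pi'(b)\}|$, and put $\tau=mh^2/L$. By orthogonality,
\[
\int\Big(\frac{\mathrm dQ}{\mathrm dP}\Big)^2\dif P
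=\E\Big(1+\frac{h^2}L\sum_{b:\,\pi(b)=\pi'(b)}z_bz_b'\Big)^m
\le\E(\cosh\tau)^F\le e^{\cosh\tau-1}.
\]
The last step uses $\E(1+x)^F=\sum_{l=0}^Lx^l/l!$.

Couple the draws at the top level by \eqref{eq:marton}, and use identical subsamples where they agree. We have $\cosh\tau-1\le\tau^2e^\tau/2$ and $\tau\le\theta^2\log(eL)$. Hence
\[
\Delta_\bn^2\le\frac{h^2\tau e^\tau}{4L}\le\theta^2h^2\,\frac{\log(eL)(eL)^{1/4}}{4L}\le\theta^2h^2.
\]
So $G_\kappa\ge h/8$. As $L>N/6$, this is of order $1\wedge\sqrt{N\log N/m}$. Together with the two previous subsections, it proves part (2) of Theorem~\ref{th:opt}.

\subsection{The top level: factors less than two}

The last example has $L^2$ independent choices in the gluing, all of which can be adapted to the sample. Let $L=\lfloor N/5\rfloor$, $U=[L]$ and $V=[L]\times\{\pm1\}$. Let $U'$ and $V'$ be copies of $U$ and $V$, and put
\[
X=U\sqcup V\sqcup U',\qquad Y=U\sqcup V\sqcup V'.
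\]
Label the points of $U\sqcup V$ by distinct powers of $4$, in the same way in both spaces. Give all points of $U'$ and $V'$ one further label. Points with different labels have distance $|\ell(x)-\ell(x')|$. Distinct points with the same label have distance $1/2$, except that $(b,1)'$ and $(b,-1)'$ have distance $1$. For $g=(a,v)\in U\times V$ put
\[
\mu_g=\tfrac13(\delta_a+\delta_v+\delta_{a'}),\qquad\eta_g=\tfrac13(\delta_a+\delta_v+\delta_{v'}).
\]
Lift these measures to level $k-1$, and let $\nu$ and $\lambda$ be their laws for uniform $g$.

We first show $D\ge1/6$. Each label has $M_\nu$-mass at most $1/3$, so $|J_Z|\le2$ implies $W_k\ge1/3$. If $J_Z$ lies in the diagonal, then
\[
W_1(\mu_g,\eta_{\tilde g})\ge\tfrac13\rho_Z(a',v')\quad\text{for all }g=(a,v)\text{ and all }\tilde g.
\]
Indeed, for $\tilde g\ne g$ one of $a$ and $v$ has distance $1$ from the support of $\eta_{\tilde g}$. For $\tilde g=g$ the point $a'$ has distance $\rho_Z(a',v')$ from that support. Now average over $g$ and use $\rho_Z(a',(b,1)')+\rho_Z(a',(b,-1)')\ge1$.

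To bound $\Delta_\bn$, use the same draws $g_i=(a_i,(b_i,s_i))$, $i\in[m]$, in both spaces. At each leaf, choose the same one of the three positions in $\mu_{g_i}$ and $\eta_{g_i}$. Let $S_{ab}$ be the sum of those $s_i$ for which $(a_i,b_i)=(a,b)$. Let $\sigma_{ab}\in\{\pm1\}$ be its sign, with $\sigma_{ab}=1$ if $S_{ab}=0$. Prescribe
\[
c_{(x,x)}=0\quad(x\in U\sqcup V),\qquad c_{(a',(b,s)')}=\tfrac12-\tfrac14s\sigma_{ab}.
\]
This satisfies \eqref{eq:adm}. Indeed, $\Gamma$ vanishes if one of the two pairs is of the first kind. For two pairs of the second kind $\Gamma\le1/2$, unless they are $(a',(b,1)')$ and $(a',(b,-1)')$. In that case both sides of \eqref{eq:adm} equal $1$. Lemma~\ref{lm:glue} now gives
\[
\Delta_\bn\le\frac16-\frac1{12m}\sum_{a,b}\E|S_{ab}|.
\]
With $\xi=m/L^2$ we have $\E S_{ab}^2=\xi$ and $\E S_{ab}^4\le\xi+3\xi^2$. H\"older's inequality yields $\E|S_{ab}|\ge\xi/\sqrt{1+3\xi}$. Consequently,
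\[
G_\kappa(N,\bn)\ge\frac{1-\kappa}6+\frac\kappa{12\sqrt{1+3m/L^2}}.
\]
For $\kappa=1$ this is of order $1\wedge(N/\sqrt m)$. With the lower bounds for the levels $j<k$, it proves part (1). As $m/L^2\to0$, the right-hand side tends to $(2-\kappa)/12$. This proves part (3) and completes the proof of Theorem~\ref{th:opt}.\qed

\section{Example: Nested $\Lambda$-coalescent measure trees}\label{sec:coal}

We first give a convergence criterion for exchangeable distances and then check it for nested coalescents. All spaces in this section belong to $\Mk_1$, and we sample directly from $\nu$.

\subsection{Hierarchically exchangeable distances}

View $\N^k$ as the set of leaves of a rooted tree of height $k$. A random pseudo-metric $r$ on $\N^k$ is \emph{hierarchically exchangeable} if its law is invariant under the automorphisms of this tree (cf.\ \cite{AP13}). Let $\cX_\bn$ be $(I_\bn,r)$, with points at distance zero identified, equipped with the measure $\Xi((u)_{u\in I_\bn})$. We put $v_l=(l,1,\dots,1)$ and write $\bn\to\infty$ for $\min_jn_j\to\infty$. For one level, criteria of the following kind are due to Vershik \cite{Ver04}; see also \cite{GPW09,Guf16}.

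\begin{theorem}[Absence of dust]\label{th:dust}
For hierarchically exchangeable $r$, the following are equivalent.
\begin{enumerate}
\item $\inf_{l\ge2}r(v_1,v_l)=0$ almost surely.
\item $\cX_\bn$ converges in probability as $\bn\to\infty$.
\item $\cX_\bn$ converges in law along some sequence $\bn\to\infty$.
\item $r$ has the law of the distances in an infinite sample from a random element of $\Mk_1$.
\item The iterated weak limit $\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}$ of the laws of $\cX_\bn$ exists.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\bn$. An $\bn$-sample $\bx$ from $\cX_{\bn'}$ is obtained by choosing children in the tree of $I_{\bn'}$ uniformly with replacement, independently of $r$. As $\bn'\to\infty$, the probability that some vertex is chosen twice tends to zero. If none is, the chosen leaves are the image of $I_\bn$ under an automorphism that preserves $I_{\bn'}$. Hence
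\begin{equation}\label{eq:tv}
\big\|\operatorname{Law}(R(\bx),\cX_{\bn'})-\operatorname{Law}(r|_{I_\bn},\cX_{\bn'})\big\|_{\mathrm{TV}}\to0\qquad(\bn'\to\infty).
\end{equation}

(1)$\Rightarrow$(2). The numbers $g_N=\E\min_{2\le l\le N+1}(r(v_1,v_l)\wedge1)$ tend to zero. Using the points $v_1,\dots,v_N$ and exchangeability, we get $\E q_N(\cX_{\bn'})\le g_N+N/n_k'$. Corollary~\ref{cor:emp} and \eqref{eq:tv} give
\[
\limsup_{\bn'\to\infty}\E D(\cX_\bn,\cX_{\bn'})\le2g_N+\sum_{j=1}^kC_j\omega_j(N,n_j).
\]
The right-hand side is small if we choose first $N$ and then $\bn$ large. So the family is Cauchy in mean. It converges because $(\Mk_1,D)$ is complete and separable, by Lemma~\ref{lm:dist} and Theorem~\ref{th:top}.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(4). By Lemma~\ref{lm:dist}(2), the law of the pattern is a continuous function of the space. By \eqref{eq:tv}, the pattern of an $\bn$-sample from the limit therefore has the law of $r|_{I_\bn}$, for every $\bn$.

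(4)$\Rightarrow$(1). Given the space, the points $x_{v_l}$ are independent with law $M_\nu$. Almost surely $x_{v_1}$ lies in the support of $M_\nu$, and the other points are dense in it.

(4)$\Rightarrow$(5). Given the space, Varadarajan's theorem shows that, as $n_1\to\infty$, the finitely many empirical measures of level $1$ converge almost surely to the measures from which they were drawn. Repeat this at the levels $2,\dots,k$.

(5)$\Rightarrow$(3) follows by choosing a diagonal sequence.
\end{proof}

\subsection{Nested $\Lambda$-coalescents}

Let $\Lambda_1,\dots,\Lambda_k$ be non-zero finite measures on $[0,1]$. The \emph{nested $(\Lambda_1,\dots,\Lambda_k)$-coalescent} is a process of partitions $\Pi^1(t),\dots,\Pi^{k+1}(t)$ of $\N^k$, each of which refines the next. Two leaves are in the same block of $\Pi^j(0)$ if their first $k-j+1$ coordinates agree. So $\Pi^1(0)$ consists of singletons, and $\Pi^{k+1}$ has one block.

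The restriction to any finite set is the following Markov chain. If a block of $\Pi^{j+1}$ contains $b$ blocks of $\Pi^j$, then any given $l\ge2$ of them merge at rate
\[
\gamma^j_{b,l}=\int x^{l-2}(1-x)^{b-l}\dif\Lambda_j(x).
\]
These chains are consistent because $\gamma^j_{b,l}=\gamma^j_{b+1,l}+\gamma^j_{b+1,l+1}$, so the process exists. For $k=2$ it belongs to the class studied in \cite{BDLS18}, with $\Lambda_1$ acting on genes and $\Lambda_2$ on species.

Let $r(u,v)$ be the time at which $u$ and $v$ merge in $\Pi^1$. It is finite, since for two leaves the levels merge one after another at positive rates. The ultrametric $r$ is hierarchically exchangeable. If $\cX_\bn$ converges, we call the limit the \emph{measure tree} of the coalescent.

A measure $\Lambda$ is \emph{dust-free} if $\int x^{-1}\dif\Lambda(x)=\infty$, with $1/0=\infty$. By \cite[Theorem 8]{Pit99}, the ordinary $\Lambda$-coalescent on $\N$ then almost surely has no singletons at any given positive time.

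\begin{theorem}[Existence of the measure tree]\label{th:coal}
The nested $(\Lambda_1,\dots,\Lambda_k)$-coalescent satisfies the equivalent conditions of Theorem~\ref{th:dust} if and only if every $\Lambda_j$ is dust-free.
\end{theorem}

For $k=2$, condition (5) is the statement of \cite[Theorem 10.5]{Mei19}. So this settles the question in \cite[Remark 10.6]{Mei19}. Condition (2) shows in addition that the numbers of genes and species may grow at arbitrary relative speeds.

\begin{proof}
Let $\pi^j(t)$ be the restriction of $\Pi^j(t)$ to $\{v_l:l\in\N\}$, which we identify with $\N$. These partitions are jointly exchangeable, and for $j\le k$ they start from singletons. Condition (1) says that for every $t>0$, almost surely $\{1\}\notin\pi^1(t)$.

Suppose that $\gamma=\int x^{-1}\dif\Lambda_j(x)<\infty$ for some $j$. In any finite restriction, a given block of level $j$ takes part in a merger at rate
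\[
\sum_{l=2}^b\binom{b-1}{l-1}\gamma^j_{b,l}=\int\frac{1-(1-x)^{b-1}}x\dif\Lambda_j(x)\le\gamma.
\]
So $\{1\}\in\pi^j(t)$ with probability at least $e^{-\gamma t}$. As $\pi^1$ refines $\pi^j$, condition (1) fails.

Now let every $\Lambda_j$ be dust-free. We show by downward induction on $j$ that for every $t>0$, almost surely $\{1\}\notin\pi^j(t)$. This is trivial for $j=k+1$. Assume it for $j+1$, and let $B$ be the block of $1$ in $\pi^{j+1}(t)$. By Kingman's paintbox theorem, a block of an exchangeable partition is almost surely a singleton or has positive asymptotic frequency. Thus $B$ has positive frequency.

For $K\in\N$, call $l$ \emph{exceptional} if $\{l\}\in\pi^j(t)$ and if the block of $l$ in $\pi^{j+1}(t)$ has frequency at least $1/K$ and contains at most $K$ blocks of $\pi^j(t)$. At most $K^2$ indices are exceptional. All indices have the same probability of being exceptional, so this probability is zero. Let $K\to\infty$. On the event $\{1\}\in\pi^j(t)$, the block $B$ therefore almost surely contains infinitely many blocks of $\pi^j(t)$.

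On this event, order these blocks by their least elements, and let $J$ be the set of the first $b$ least elements. Whether $J$ equals a given finite set is decided by a finite restriction at time $t$. By the Markov property and consistency, the restriction of $\pi^j$ to $J$ evolves from time $t$ on as an ordinary $\Lambda_j$-coalescent started from $b$ singletons. Hence the probability of $\{1\}\in\pi^j(2t)$ is at most the probability that $1$ is still a singleton in this coalescent after time $t$. Since $\Lambda_j$ is dust-free, the latter tends to zero as $b\to\infty$. As $t>0$ was arbitrary, the induction is complete.
\end{proof}

\begin{thebibliography}{BDLS18}

\bibitem[AP13]{AP13} T.~Austin and D.~Panchenko, \emph{A hierarchical version of the de Finetti and Aldous-Hoover representations}, arXiv:1301.1259.

\bibitem[BB19]{BB19} P.~Berger and J.~Bochi, \emph{On emergence and complexity of ergodic decompositions}, arXiv:1901.03300.

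\bibitem[BDLS18]{BDLS18} A.~Blancas, J.-J.~Duchamps, A.~Lambert and A.~Siri-J\'egousse, \emph{Trees within trees: simple nested coalescents}, arXiv:1803.02133.

\bibitem[CL24]{CL24} M.~Catalano and H.~Lavenant, \emph{Hierarchical integral probability metrics: a distance on random probability measures with low sample complexity}, arXiv:2402.00423.

\bibitem[Dud69]{Dud69} R.~M.~Dudley, \emph{The speed of mean Glivenko-Cantelli convergence}, Ann. Math. Statist. \textbf{40} (1969), 40--50.

\bibitem[Dud02]{Dud02} R.~M.~Dudley, \emph{Real analysis and probability}, Cambridge University Press, 2002.

\bibitem[GK11]{GK11} S.~Gadgil and M.~Krishnapur, \emph{Lipschitz correspondence between metric measure spaces and random distance matrices}, arXiv:1110.6333.

\bibitem[GPW09]{GPW09} A.~Greven, P.~Pfaffelhuber and A.~Winter, \emph{Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees)}, Probab. Theory Related Fields \textbf{145} (2009), 285--322.

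\bibitem[Gro99]{Gro99} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem[Guf16]{Guf16} S.~Gufler, \emph{A representation for exchangeable coalescent trees and generalized tree-valued Fleming-Viot processes}, arXiv:1608.08074.

\bibitem[HJ06]{HJ06} S.~Herrmann and M.~Joswig, \emph{Bounds on the $f$-vectors of tight spans}, arXiv:math/0605401.

\bibitem[LW86]{LW86} N.~Littlestone and M.~K.~Warmuth, \emph{Relating data compression and learnability}, manuscript, 1986.

\bibitem[Mar96]{Mar96} K.~Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. \textbf{24} (1996), 857--866.

\bibitem[Mei19]{Mei19} R.~Meizis, \emph{Convergence of metric two-level measure spaces}, arXiv:1805.00853, version of November 2019.

\bibitem[NTW22]{NTW22} J.~Nussbaumer, V.~C.~Tran and A.~Winter, \emph{Algebraic two-level measure trees}, arXiv:2207.14805.

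\bibitem[Pan08]{Pan08} L.~Paninski, \emph{A coincidence-based test for uniformity given very sparsely sampled discrete data}, IEEE Trans. Inform. Theory \textbf{54} (2008), 4750--4755.

\bibitem[Pit99]{Pit99} J.~Pitman, \emph{Coalescents with multiple collisions}, Ann. Probab. \textbf{27} (1999), 1870--1902.

\bibitem[Stu06]{Stu06} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. \textbf{196} (2006), 65--131.

\bibitem[Ver95]{Ver95} A.~M.~Vershik, \emph{Theory of decreasing sequences of measurable partitions}, St. Petersburg Math. J. \textbf{6} (1995), 705--761.

\bibitem[Ver98]{Ver98} A.~M.~Vershik, \emph{The universal Urysohn space, Gromov metric triples and random metrics on the natural numbers}, Russian Math. Surveys \textbf{53} (1998), 921--928.

\bibitem[Ver04]{Ver04} A.~M.~Vershik, \emph{Random metric spaces and universality}, Russian Math. Surveys \textbf{59} (2004), 259--295.

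\bibitem[WXY23]{WXY23} Y.~Wu, J.~Xu and S.~H.~Yu, \emph{Testing correlation of unlabeled random graphs}, Ann. Appl. Probab. \textbf{33} (2023).

\bibitem[XW26]{XW26} A.~Xu and T.~Wu, \emph{Distance-matrix Wasserstein statistics for scalable Gromov-Wasserstein learning}, arXiv:2605.14981.

\bibitem[Yat85]{Yat85} Y.~G.~Yatracos, \emph{Rates of convergence of minimum distance estimators and Kolmogorov's entropy}, Ann. Statist. \textbf{13} (1985), 768--774.

\end{thebibliography}

\end{document}
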